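\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\IC}{\mathbb C}
\newcommand{\calO}{\mathcal O}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfw}{\mathbf w}
\newcommand{\bfk}{\mathbf k}
\newcommand{\bfl}{\mathbf l}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfr}{\mathbf r}
\newcommand{\calpha}{\check\alpha}

\begin{document}

\title[Charts and clusters for double Bott--Samelson varieties]{Affine charts and cluster coordinates for all cells of double Bott--Samelson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mouquin decomposed a double Bott--Samelson variety into cells $C^\gamma$ indexed by shuffled subexpressions. For positive $\gamma$ he proved that $C^\gamma$ is an affine chart of the preimage $A_w$ of a diagonal orbit, and that its coordinates are Laurent monomials in certain regular functions. We remove positivity from both results. Every cell is a coordinate subspace of an open affine space in $A_w$, and for every distinguished $\gamma$ the coordinates of $C^\gamma$ are Laurent monomials in the variables of a single cluster. In particular, in every Lie type, each Deodhar piece of an open Richardson variety or braid variety is a coordinate stratum of a seed.
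\end{abstract}
\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
Let $G$ be a connected, simply connected complex semisimple group, with opposite Borel subgroups $B,B_-$ and Weyl group $W$. Deodhar's decompositions of $G/B$ \cite{D} were extended to $G/B\times G/B_-$ by Webster and Yakimov \cite{WY}. Mouquin \cite{M} obtained these from cell decompositions of double Bott--Samelson varieties. The two theorems of \cite{M} concern the cells of \emph{positive} subexpressions, of which there is one over each diagonal orbit in the image. The first says that such a cell is an affine chart of the preimage of the orbit. The second relates its coordinates to generalized minors by a triangular monomial transformation.

For other cells both statements fail as they stand (Examples \ref{ex1} and \ref{ex2}). We show that they hold in general once the charts are chosen differently and the minors are replaced by cluster variables.

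\subsection{The cells $C^\gamma$}
Fix words $\bfu,\bfv$ in the simple reflections, not necessarily reduced, of total length $n$. Fix a shuffle $(\delta_1,\dots,\delta_n)$ of them, and write $\delta_j=s_{\alpha_j}$. Put $\epsilon_j=-1$ if $\delta_j$ comes from $\bfu$, and $\epsilon_j=1$ otherwise.

We identify $G/B_-$ with $B_-\backslash G$ by inversion. A pair $(F,E)=(gB,B_-h)$ has \emph{position} $y\in W$ if $hg\in B_-yB$. Let $P_s=B\cup BsB$ and $P_{-s}=B_-\cup B_-sB_-$. Let $Z_j$ be the variety of sequences $(F_i,E_i)_{0\leqslant i\leqslant j}$ starting at $(B,B_-)$ such that, if $(F_{i-1},E_{i-1})=(gB,B_-h)$, then
$$
\begin{cases}
F_i\subset gP_{\delta_i}\text{ and }E_i=E_{i-1},&\text{if }\epsilon_i=-1,\\
F_i=F_{i-1}\text{ and }E_i\subset P_{-\delta_i}h,&\text{if }\epsilon_i=1.
\end{cases}
$$
Let $\calO_j\subset Z_j$ be the open set where consecutive pairs are distinct. The double Bott--Samelson variety is $Z_{\bfu,\bfv}=Z_n$, and we put $\calO=\calO_n\cong\IC^n$. Let $A_y\subset Z_{\bfu,\bfv}$ be the locus where the last pair has position $y$. The varieties $A_y\cap\calO$ are the double braid varieties of \cite{GLS}. They are open Richardson varieties when $\bfv$ is empty and $\bfu$ is reduced.

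A \emph{subexpression} is a sequence $\gamma$ with $\gamma_j\in\{e,\delta_j\}$. Put $\gamma^0=e$, and let $\gamma^j$ be $\gamma^{j-1}\gamma_j$ if $\epsilon_j=-1$ and $\gamma_j\gamma^{j-1}$ if $\epsilon_j=1$. The cell $C^\gamma$ is the locus where $(F_j,E_j)$ has position $\gamma^j$ for all $j$. Define
$$
U=\{j\mid\gamma^j>\gamma^{j-1}\},\qquad L=\{j\mid\gamma^j=\gamma^{j-1}\},\qquad K=\{j\mid\gamma^j<\gamma^{j-1}\},
$$
and $J=\{j\mid(\gamma^j)^{-\epsilon_j}\alpha_j<0\}$, so that $U\subset J\subset U\cup L$. By \cite{M}, $C^\gamma$ is an affine space with coordinates indexed by $j\notin J$. One calls $\gamma$ \emph{distinguished} if $J=U$. This holds exactly when the \emph{Deodhar piece} $C^\gamma\cap\calO$ is nonempty. One calls $\gamma$ \emph{positive} if in addition $K=\emptyset$.

\subsection{Statement of results}
Let $N,N_-$ be the unipotent radicals of $B,B_-$. Let $\bar w$ be the standard representative of $w\in W$, and put $S_w=N\bar w\cap\bar wN_-\cong\IC^{l(w)}$.

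\begin{thm}\label{A}
Let $\gamma$ be any subexpression and $w=\gamma^n$. There are an open set $V^\gamma\subset Z_{\bfu,\bfv}$ and an isomorphism
$$
\big((\xi_j)_{j\in L},\ (\xi_j,\eta_j)_{j\in K},\ \rho\big):\ V^\gamma\longrightarrow\IC^L\times(\IC^2)^K\times S_w
$$
with the following properties.
\begin{enumerate}
\item For every $y\in W$, $V^\gamma\cap A_y=\{\rho\in B_-yB\}$. In particular,
$$V^\gamma\cap A_w=V^\gamma\cap\overline{A_w}=\{\rho=\bar w\}\cong\IC^{n-l(w)}.$$
\item The cell $C^\gamma$ lies in $V^\gamma$. It is given by $\rho=\bar w$, $\eta_j=0$ for $j\in K$, and $\xi_j=0$ for $j\in L\cap J$. The $\xi_j$ with $j\notin J$ restrict, up to sign, to the coordinates of \cite{M}.
\item Put $d_j=\xi_j$ for $j\in L$ and $d_j=\xi_j\eta_j-1$ for $j\in K$. Then $V^\gamma\cap\calO$ is the set where no $d_j$ vanishes.
\end{enumerate}
\end{thm}

Thus every $A_w$ is covered by open affine spaces. This includes the brick manifolds of \cite{E}, for which $\bfv$ is empty and $w$ is the Demazure product of $\bfu$. For positive $\gamma$ one has $V^\gamma\cap A_w=C^\gamma$, as in \cite[\S3.7]{M}.

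The ring $\IC[A_w\cap\calO]$ is a cluster algebra \cite{CGGLSS,GLS}.

\begin{thm}\label{B}
Let $\gamma$ be any subexpression and $w=\gamma^n$. There is a cluster of $\IC[A_w\cap\calO]$, consisting of mutable variables $\chi_j$, $j\in K$, and of $|L|+|K|$ further variables $\varphi_i$, with the following properties.
\begin{enumerate}
\item $V^\gamma\cap A_w\cap\calO$ is the set where no $\varphi_i$ vanishes. If $\gamma$ is distinguished, then
$$C^\gamma\cap\calO=\{\chi_j=0\text{ for all }j\in K,\ \ \varphi_i\neq0\text{ for all }i\}.$$
\item The exchange binomial of each $\chi_j$ involves only the $\varphi_i$. Hence the mutated variables $\chi_j'$ and the $\varphi_i$ also form a cluster.
\item Up to nonzero constants, the families $(d_j)$ and $(\varphi_i)$ are Laurent monomials in each other, and $\eta_j/\chi_j$ and $\xi_j/\chi_j'$, for $j\in K$, are Laurent monomials in the $\varphi_i$.
\end{enumerate}
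\end{thm}

The factorization problem of \cite[\S4.3]{M} asks for functions that are regular on all of $\calO$. The set $A_e\cap\calO$ is open in $\calO$, and its cluster structure goes back to \cite{SW}. By a \emph{cluster of $\IC[\calO]$} we mean the irreducible equations of the components of $\calO\setminus T$, for a cluster torus $T$ of $A_e\cap\calO$. Those that are not units on $A_e\cap\calO$ are, up to such units, the mutable cluster variables of $T$.

\begin{thm}\label{C}
Let $\gamma$ be distinguished. There are irreducible $\Psi_1,\dots,\Psi_n\in\IC[\calO]$ and integers $e_{j,k}$ with the following properties.
\begin{enumerate}
\item $C^\gamma\cap\calO=\{\Psi_j=0\text{ for }j\in J,\ \Psi_j\neq0\text{ for }j\in L\}$.
\item On $C^\gamma\cap\calO$,
$$
\Psi_j=\pm\,\xi_j^{-1}\!\!\prod_{k\in L,\,k<j}\!\!\xi_k^{e_{j,k}}\quad(j\in L),\qquad
\Psi_j=\pm\,\xi_j\!\!\prod_{k\in L,\,k<j}\!\!\xi_k^{e_{j,k}}\quad(j\in K).
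$$
Hence every coordinate $\xi_j$ of $C^\gamma$ is, up to sign, a Laurent monomial in the $\Psi_k$ with $k\leqslant j$ and $k\notin J$.
\item The $\Psi_j$ with $j\notin J$ are distinct members of one cluster of $\IC[\calO]$.
\end{enumerate}
\end{thm}

The $\Psi_j$ and $e_{j,k}$ come from a recursion, and we give no closed formula for them. For the coordinates indexed by $L$, closed formulas in minors are given in Proposition \ref{minors}.

\subsection{Relation to earlier work}
For $\bfv$ empty and $\bfu$ reduced, Marsh and Rietsch \cite[Theorem 7.1]{MR} compute the parameters of every Deodhar piece from minors. Their formula is monomial for $j\in L$, but has an additive correction term for $j\in K$. A double version is asked for in \cite[Question 1]{WY}. In Theorem \ref{C} there is no correction term.

The case $K=\emptyset$ of Theorem \ref{B} for distinguished $\gamma$, namely that the positive piece is a cluster torus, is due to \cite{GLSS,GLS}; see also \cite{CGGLSS}. There the mutable variables of this torus are shown to cut out the closures of the pieces of codimension one. We use \cite{GLS} as input. Lam and Speyer \cite{LS} study strata of the form in Theorem \ref{B}(1) for a fixed acyclic seed. In \cite{ACHLLW}, decompositions are generated from a fixed weave by deleting cycles, and it is shown that they can differ from Deodhar's. Our seed depends on $\gamma$.

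The slices $S_w$ go back to Kazhdan and Lusztig \cite{KL}. Open covers of braid varieties by products of smaller ones are constructed by splicing in \cite{GKSS}, with cluster compatibility proved in special cases there and in \cite{Mi}. Lemma \ref{excision} is a variant of splicing, and its case of a repeated letter is modelled on the deletion--contraction of \cite{GLS}. What we add are charts that contain a whole prescribed cell, extend to affine spaces across the boundary of $\calO$, and have cluster coordinates.

\subsection{General notation}
Varieties are complex and subvarieties are reduced. Words are concatenated by juxtaposition. The length of a word $\bfk$ is $|\bfk|$ and its reverse is $\bfk^{\rm op}$. Prefixes and suffixes may be empty.

\section{Lie theory background}

This section fixes conventions and collects standard facts on Schubert cells.

\subsection{Notation}
Let $H=B\cap B_-$ and $H_2=\{t\in H\mid t^2=e\}$. For a simple root $\alpha$ with reflection $s$, fix the homomorphism $\phi_\alpha:SL(2,\IC)\to G$ of a pinning. It gives the root subgroups $x_{\pm\alpha}(z)$ and the coroot $\calpha$. Put
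$$
b_s(z)=\phi_\alpha\begin{pmatrix}z&-1\\1&0\end{pmatrix}=x_\alpha(z)\bar s,\qquad \bar s=b_s(0).
$$
For a word $\bfk=(k_1,\dots,k_r)$ and $z\in\IC^r$, let $b_\bfk(z)=b_{k_1}(z_1)\cdots b_{k_r}(z_r)$. If $\bfk'$ is an interval of letters of $\bfk$, then $b_{\bfk'}(z)$ denotes the corresponding partial product. If $\bfk$ is a reduced word for $w$, then $\bar w=b_\bfk(0)$. We write $t^w=\bar w^{-1}t\bar w$ for $t\in H$.

Let $\tau$ be the anti-automorphism of $G$ that fixes $H$ pointwise and sends $x_{\pm\alpha}(z)$ to $x_{\mp\alpha}(-z)$ for simple $\alpha$. It fixes each $b_s(z)$ and exchanges $B$ and $B_-$. The map $(g,h)\mapsto(\tau(h),\tau(g))$ exchanges the roles of $\bfu$ and $\bfv$ and inverts positions. \emph{We give constructions and proofs for a step with $\epsilon_j=-1$. For $\epsilon_j=1$ they are transported by this symmetry.}

\subsection{The slices $S_v$}
Let $v\in W$. For every reduced word $\bfw$ of $v$, the map $b_\bfw:\IC^{l(v)}\to S_v$ is an isomorphism, and $S_v$ maps isomorphically to $BvB/B$. The set $S_v\cap B_-yB$ is nonempty exactly when $y\leqslant v$, and
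\begin{equation}\label{point}
S_v\cap B_-vB=\{\bar v\}.
\end{equation}
Multiplication $(N_-\cap vN_-v^{-1})\times S_v\to\bar vN_-$ is an isomorphism. So for $\rho\in S_v$ and $a\in N_-$ we can write
\begin{equation}\label{action}
\rho\,a=m(\rho,a)\,(\rho\ast a),\qquad m(\rho,a)\in N_-\cap vN_-v^{-1},\quad\rho\ast a\in S_v.
\end{equation}
Here $m$ is a morphism and $\ast$ is a right action of $N_-$ on $S_v$. For a simple root $\alpha$,
\begin{equation}\label{base}
\bar v\ast x_{-\alpha}(z)=\begin{cases}\bar v,&\text{if }v\alpha>0,\\ \bar v\,x_{-\alpha}(z),&\text{if }v\alpha<0.\end{cases}
\end{equation}

\subsection{Coordinates on $\calO$ and on $C^\gamma$}\label{coords}
A \emph{gallery} of type $\bfk$ is a sequence of flags in $G/B$ whose successive relative positions are the letters of $\bfk$. The galleries starting at $gB$ are parametrized isomorphically by $z\in\IC^{|\bfk|}$, their flags being $g\,b_{\bfk'}(z)B$ for the prefixes $\bfk'$ of $\bfk$. A gallery of reduced type is determined by its ends. Applying $\tau$ gives the same facts in $B_-\backslash G$.

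In particular, $\calO$ has coordinates $z_1,\dots,z_n$ with $(F_j,E_j)=(\hat g_jB,B_-\hat h_j)$, where
$$
\hat g_j=\prod_{i\leqslant j,\ \epsilon_i=-1}b_{\delta_i}(z_i),\qquad\hat h_j=\prod_{i\leqslant j,\ \epsilon_i=1}b_{\delta_i}(z_i).
$$
The index increases in the first product and decreases in the second.

The coordinates $(\tilde\xi_j)_{j\notin J}$ on $C^\gamma$ of \cite[\S3.4]{M} are as follows. Put $\tilde\xi_j=0$ for $j\in J$. Then $(F_j,E_j)=(\tilde g_jB,B_-\tilde h_j)$, where $\tilde g_0=\tilde h_0=e$, the product $\tilde h_j\tilde g_j$ is a constant element of $\overline{\gamma^j}H_2$, and
\begin{equation}\label{old}
\tilde g_j=\tilde g_{j-1}\,x_{-\gamma_j\alpha_j}(\tilde\xi_j)\,\bar\gamma_j\qquad\text{if }\epsilon_j=-1.
\end{equation}
If $\epsilon_j=1$, the image of this recursion under $\tau$ holds for $\tilde h_j$.

\section{Affine charts associated to subexpressions}

Fix a subexpression $\gamma$. We build $V^\gamma$ one letter at a time, keeping representatives of the last two flags whose product lies in the slice $S_{\gamma^j}$.

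\subsection{Construction of the charts}\label{construction}
We define open sets $V_j\subset Z_j$, functions $\xi_i,\eta_i$, and morphisms $g_j,h_j:V_j\to G$ such that:
\begin{enumerate}
\item[(a)] $(F_j,E_j)=(g_jB,B_-h_j)$, and $\rho_j:=h_jg_j$ lies in $S_{\gamma^j}$;
\item[(b)] the functions $\xi_i$ ($i\in L\cup K$, $i\leqslant j$) and $\eta_i$ ($i\in K$, $i\leqslant j$), together with $\rho_j$, identify $V_j$ with the product of an affine space and $S_{\gamma^j}$.
\end{enumerate}
Start with $V_0=Z_0$ and $g_0=h_0=e$. Suppose $V_{j-1}$ is constructed and $\epsilon_j=-1$. Write $v=\gamma^{j-1}$, $s=\delta_j$, $\alpha=\alpha_j$. The formula $F_j=g_{j-1}pB$ identifies the preimage of $V_{j-1}$ in $Z_j$ with $V_{j-1}\times P_s/B$. In each case below we choose $p_j\in P_s$, depending on one new parameter, and $m_j\in N_-$. We then put
\begin{equation}\label{frames}
g_j=g_{j-1}p_j,\qquad h_j=m_j^{-1}h_{j-1}.
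\end{equation}

\noindent\textbf{Case $j\in U$:} The parameter is $c_j$. Take $p_j=b_s(c_j)$ and $m_j=e$. Then $\rho_j=\rho_{j-1}b_s(c_j)$.

\noindent\textbf{Case $j\in L$:} The parameter is $\xi_j$. Put $\rho'=\rho_{j-1}$ and take $p_j=x_{-\alpha}(\xi_j)$.

\noindent\textbf{Case $j\in K$:} Since $vs<v$, there is a unique factorization $\rho_{j-1}=\rho'\,b_s(\eta_j)$ with $\rho'\in S_{vs}$. This defines $\eta_j$. The parameter is $\xi_j$, and we take
$$
p_j=b_s(\eta_j)^{-1}x_{-\alpha}(\xi_j)=\phi_\alpha\begin{pmatrix}\xi_j&1\\ \xi_j\eta_j-1&\eta_j\end{pmatrix}.
$$

In the last two cases take $m_j=m(\rho',x_{-\alpha}(\xi_j))$. By (\ref{action}),
\begin{equation}\label{step}
\rho'\,x_{-\alpha}(\xi_j)=m_j\,\rho_j,\qquad\rho_j=\rho'\ast x_{-\alpha}(\xi_j).
\end{equation}

In all three cases $p_jB$ defines an open embedding $V_{j-1}\times\IC\to V_{j-1}\times P_s/B$. Let $V_j$ be its image. Property (a) holds by construction. For $j\in U$, (b) holds because $(\rho,c)\mapsto\rho\,b_s(c)$ is an isomorphism $S_v\times\IC\to S_{vs}$. For $j\notin U$, it holds because $(\rho',\xi)\mapsto(\rho'\ast x_{-\alpha}(\xi),\xi)$ is an automorphism of $S_{\gamma^j}\times\IC$. Finally put $V^\gamma=V_n$ and $\rho=\rho_n$.

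\subsection{Proof of Theorem \ref{A}}
By (a), the position of $(F_j,E_j)$ is given by the double coset of $\rho_j$. Together with (\ref{point}), this shows that $V^\gamma\cap A_y$ is as stated and that $V^\gamma\cap A_w=\{\rho=\bar w\}$. The latter set is closed in $V^\gamma$, which proves (1).

Put $d_j=1$ for $j\in U$. Then for every $j$, $d_j$ is the lower left entry of the matrix defining $p_j$. Hence $F_j\neq F_{j-1}$ exactly when $d_j\neq0$. This proves (3).

For (2), we first show by induction that the image in $Z_j$ of a point of $C^\gamma$ lies in $V_j$. If this holds for $j-1$, then $\rho_{j-1}=\bar v$ by (\ref{point}). Exactly one point of the fibre $P_s/B$ is missing from $V_j$. For $j\in L$ it is $\bar sB$, which has position $vs$. For $j\in U$ it is $B$, which has position $v$. For $j\in K$ we have $\eta_j=0$, so it is again $B$. The missing point never has position $\gamma^j$, and the induction is complete. Thus
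$$
C^\gamma=\{x\in V^\gamma\mid\rho_j(x)=\overline{\gamma^j}\text{ for all }j\}.
$$

Now suppose $\rho_j=\overline{\gamma^j}$ at a point of $V^\gamma$. If $j\in U$, then $c_j=0$ and $\rho_{j-1}=\overline{\gamma^{j-1}}$. Otherwise $\rho'=\overline{\gamma^j}\ast x_{-\alpha}(-\xi_j)$. By (\ref{base}), the equality $\rho_{j-1}=\overline{\gamma^{j-1}}$ is then automatic for $j\in L\setminus J$. It is equivalent to $\xi_j=0$ for $j\in L\cap J$, and to $\eta_j=0$ for $j\in K$. Descending induction on $j$ gives the equations in (2).

On $C^\gamma$, the element $p_j$ equals $\bar s$, $x_{-\alpha}(\xi_j)$ or $x_\alpha(-\xi_j)\bar s\,\calpha(-1)$ in the three cases. The group $H_2$ is normalized by each $\bar s$ and acts on root subgroups by signs. Comparing with (\ref{old}), we find by induction constant signs for which the values $\tilde\xi_j=\pm\xi_j$ give $g_j\in\tilde g_jH_2$ and $h_j\in H_2\tilde h_j$. Here each of the two inclusions implies the other, since $h_jg_j=\overline{\gamma^j}$. This completes the proof. \qed

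\begin{exa}\label{ex1}
Let $G=SL(2,\IC)$, let $\bfv$ be empty, and let $\bfu=\gamma=(s,s)$. The chart attached to $\gamma$ in \cite{M} is $\calO$. It meets $A_e$ in $\{z_1z_2\neq1\}$, which is not an affine space. Our chart is $V^\gamma=\{F_1\neq B,\ F_2\neq\bar sB\}\cong\IC^2$, and it lies in $A_e$.
\end{exa}

\subsection{The functions $c_j$}
Let $\epsilon_j=-1$. On the preimage of $V_{j-1}$ in $\calO_j$, define $c_j$ by $F_j=g_{j-1}b_s(c_j)B$. For $j\in U$ this is the parameter used above. Comparing first columns gives, on $V_j\cap\calO_j$,
\begin{equation}\label{c}
c_j=\xi_j^{-1}\quad(j\in L),\qquad c_j=\xi_jd_j^{-1},\quad\eta_jc_j-1=d_j^{-1}\quad(j\in K).
\end{equation}
By (b) and (\ref{c}), $V_j\cap\calO_j\cong D_1\times\cdots\times D_j\times S_{\gamma^j}$. Here $D_i$ is a point for $i\in U$, it is $\{c_i\neq0\}\subset\IC$ for $i\in L$, and it is $\{\eta_ic_i\neq1\}\subset\IC^2$ for $i\in K$.

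\section{Cluster tori in the charts}

We show that these product decompositions respect cluster tori, and deduce Theorem \ref{B}.

\subsection{Cluster varieties}
By a \emph{cluster variety} we mean an affine variety $X$ whose coordinate ring is factorial and is given as a cluster algebra of geometric type, with frozen variables inverted. A variable with exchange relation $xx'=2$ is regarded as frozen. By the Laurent phenomenon \cite{FZ}, the nonvanishing locus $T$ of a cluster is an open torus, called a \emph{cluster torus}.

Any factor of a variable of this cluster is a unit on $T$, hence a constant times a Laurent monomial. A Laurent monomial with a negative power of a mutable variable $x$ is not regular, because it is not a Laurent polynomial after mutation at $x$. So the mutable variables are pairwise nonassociate primes, and their zero sets are the components of $X\setminus T$.

The next lemma rests on the fact, in the spirit of \cite{GHK}, that a mutation is determined by a divisor.

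\begin{lem}\label{rigid}
Let $Y\subset X$ be an open embedding of cluster varieties. If one cluster torus of $Y$ is a cluster torus of $X$, then all are. Mutations in $Y$ are mutations in $X$, at the corresponding divisors.
\end{lem}
\begin{proof}
Let $T$ be a cluster torus of $X$ and $xx'=\Pi$ one of its exchange relations. Let $T'$ be the mutated torus, and $\nu$ the order of vanishing along $\{x=0\}$. The units of $\IC[T]$ with $\nu=0$ span the Laurent polynomial ring $\Lambda$ in the variables other than $x$.

We claim that $\mathfrak p=\{f\in\Lambda\mid\nu(f)>0\}$ equals $\Pi\Lambda$. Clearly $\Pi\in\mathfrak p$. If $f\in\mathfrak p$, then $f/x$ is regular where the other variables do not vanish. Hence $fx'/\Pi\in\Lambda[x'^{\pm1}]$, and $\Pi$ divides $f$.

It follows that $\IC[T']=\Lambda[(p/t)^{\pm1}]$, for any generator $p$ of $\mathfrak p$ and any unit $t$ of $\IC[T]$ with $\nu(t)=1$. So the subring $\IC[T']$ of the function field depends only on $T$ and $\nu$. The same holds in $Y$. If $T$ is a common cluster torus, each component of $Y\setminus T$ is dense in a component of $X\setminus T$. The two mutations give affine open subsets of $X$ with the same ring of functions, so they coincide. Induction on the number of mutations finishes the proof.
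\end{proof}

\subsection{Double braid varieties}
We use the following result of Galashin, Lam and Sherman-Bennett.

\begin{thm}[{\cite[Theorem 1.1, \S\S1.2--1.4, \S2.4]{GLS}}]\label{input}
If $A_y\cap\calO$ is nonempty, it is a cluster variety. The Deodhar piece of the positive subexpression with $\gamma^n=y$ is a cluster torus. The set of cluster tori is independent of the shuffle, and is preserved by the isomorphisms induced by braid moves in $\bfu$.
\end{thm}

In \cite{GLS} the flags carry weights and are taken modulo $G$. All weights are determined by that of one flag, and $G$ acts simply transitively on pairs of a weighted flag and an opposite flag. So the variety considered there is $A_{w_0}\cap\calO$, where $w_0$ is the longest element. A general $y$ reduces to $w_0$ by appending a reduced word for $y^{-1}w_0$ to $\bfu$ and to the shuffle.

For a word $\bfk$ of length $r$, put
$$X_y(\bfk)=\{z\in\IC^r\mid b_\bfk(z)\in B_-yB\}.$$
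By \S\ref{coords}, $A_y\cap\calO=X_y(\bfv^{\rm op}\bfu)$. A \emph{chain} is an increasing sequence of intervals $\bfk(1)\subset\cdots\subset\bfk(r)=\bfk$ with $|\bfk(i)|=i$. Put $y_r=y$, and let $y_{i-1}$ be $\min(y_i,y_is)$ or $\min(y_i,sy_i)$, according as the $i$-th letter $s$ is added on the right or on the left. If $X_y(\bfk)\neq\emptyset$, the $y_i$ are the partial products of the positive subexpression, so $y_0=e$ \cite[\S\S3.6--3.7]{M}. The \emph{Deodhar torus} of the chain is
$$\{z\mid b_{\bfk(i)}(z)\in B_-y_iB\text{ for }1\leqslant i\leqslant r\}.$$

Each way of cutting $\bfk$ as $\bfv^{\rm op}\bfu$ gives a cluster structure on $X_y(\bfk)$. The shuffles correspond to the chains whose first letter is next to the cut. Two adjacent cuts therefore share a Deodhar torus, and by Lemma \ref{rigid} they have the same cluster tori. Thus $X_y(\bfk)$ has a well-defined set of cluster tori, and:
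\begin{enumerate}
\item[(i)] the Deodhar torus of every chain is a cluster torus;
\item[(ii)] cluster tori are preserved when a reduced interval $\bfw$ is replaced by another reduced word $\bfw'$ for the same element, through $b_{\bfw'}^{-1}\circ b_\bfw$.
\end{enumerate}
By (i) and Lemma \ref{rigid}, they are also preserved by the isomorphism $X_y(\bfk)\cong X_{y^{-1}}(\bfk^{\rm op})$ given by $\tau$.

\subsection{Removing one or two letters}
Let $s=s_\alpha$, let $\bfm$ be $(s)$ or $(s,s)$, and let $D=X_e(\bfm)$. In the first case $D=\IC^*$. In the second case $D=\{(\eta,c)\mid\eta c\neq1\}$, with frozen variable $\eta c-1$ and two cluster tori $\{\eta\neq0\}$ and $\{c\neq0\}$. For $\zeta\in D$, define $\xi$ by $b_\bfm(\zeta)B=x_{-\alpha}(\xi)B$.

Let $\bfl,\bfr$ be words. For $\zeta\in D$ and $z'\in\IC^{|\bfl\bfr|}$, let $z=\iota(\zeta,z')\in\IC^{|\bfl\bfm\bfr|}$ be the point with middle coordinates $\zeta$ such that
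\begin{align}
B_-\,b_{\bfl'}(z)\,x_{-\alpha}(\xi)&=B_-\,b_{\bfl'}(z')&&\text{for all suffixes $\bfl'$ of $\bfl$},\label{left}\\
b_\bfm(\zeta)\,b_{\bfr'}(z)B&=x_{-\alpha}(\xi)\,b_{\bfr'}(z')B&&\text{for all prefixes $\bfr'$ of $\bfr$}.\label{right}
\end{align}
These equations translate a gallery starting at $B_-$ by an element of $B_-$, and a gallery starting at $B$ by an element of $B$. So $\iota$ is an isomorphism onto the open set where the middle coordinates lie in $D$.

\begin{lem}\label{excision}
Suppose $X_y(\bfl\bfr)\neq\emptyset$. Then $\iota$ restricts to an open embedding $D\times X_y(\bfl\bfr)\to X_y(\bfl\bfm\bfr)$. It sends products of cluster tori to cluster tori.
\end{lem}
\begin{proof}
Equations (\ref{left}) and (\ref{right}) give
\begin{equation}\label{cosets}
b_{\bfl'\bfm\bfr'}(z)\in B_-\,b_{\bfl'\bfr'}(z')\,B.
\end{equation}
Taking $\bfl'=\bfl$ and $\bfr'=\bfr$ proves the first assertion. The product $D\times X_y(\bfl\bfr)$ is factorial, being an affine open subset of a factorial variety. So it is a cluster variety for the disjoint union of seeds.

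Take the chain of $\bfl\bfr$ that reads $\bfr$ from left to right and then $\bfl$ from right to left. Take the chain of $\bfl\bfm\bfr$ that first reads $\bfm$ from left to right and then continues in the same way. Let $y_i'$ and $y_i$ be the associated elements of $W$. Then $y_{i+|\bfm|}=y_i'$. Since $y_0'=e$, we have $y_i=e$ for $i\leqslant|\bfm|$. By (\ref{cosets}), the Deodhar torus of the second chain is the image of the product of a cluster torus of $D$ and the Deodhar torus of the first chain. Now apply (i) and Lemma \ref{rigid}.
\end{proof}

\begin{pro}\label{tori}
Let $\gamma$ be any subexpression, let $\bfw$ be a reduced word for $w=\gamma^n$, and let $y\leqslant w$. Under the isomorphism
$$V^\gamma\cap A_y\cap\calO\cong D_1\times\cdots\times D_n\times X_y(\bfw),$$
every product of cluster tori of the factors is a cluster torus of $A_y\cap\calO$.
\end{pro}
\begin{proof}
Let $\bfr_j$ consist of the $\delta_i$ with $i>j$ and $\epsilon_i=-1$, in increasing order of $i$. Let $\bfl_j$ consist of those with $i>j$ and $\epsilon_i=1$, in decreasing order. Put $\bfk_j=\bfl_j\bfw_j\bfr_j$, where $\bfw_j$ is a reduced word for $\gamma^j$. By (ii), we may change $\bfw_j$ whenever convenient.

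Let $\Omega_j\subset\calO$ be the preimage of $V_j$. Define $z^{(j)}:\Omega_j\to\IC^{|\bfk_j|}$ by requiring that $\rho_j=b_{\bfw_j}(z^{(j)})$ and that the flags from step $j$ on are
$$g_j\,b_{\bfr'}(z^{(j)})B,\qquad B_-\,b_{\bfl'}(z^{(j)})\,h_j,$$
for the prefixes $\bfr'$ of $\bfr_j$ and the suffixes $\bfl'$ of $\bfl_j$. Then $\Omega_j\cong D_1\times\cdots\times D_j\times\IC^{|\bfk_j|}$. The position of the last pair is that of $b_{\bfk_j}(z^{(j)})$, so
$$\Omega_j\cap A_y\cong D_1\times\cdots\times D_j\times X_y(\bfk_j).$$
This set is $A_y\cap\calO$ for $j=0$. For $j=n$ it is the set in the statement, which is nonempty because $y\leqslant w$. Hence all $X_y(\bfk_j)$ are nonempty. It suffices to show that each inclusion $\Omega_j\cap A_y\subset\Omega_{j-1}\cap A_y$ sends products of cluster tori to products of cluster tori. Assume $\epsilon_j=-1$, so that $\bfl_{j-1}=\bfl_j$ and $\bfr_{j-1}=s\,\bfr_j$ with $s=\delta_j$.

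\noindent\textbf{Case $j\in U$:} Choose $\bfw_j=\bfw_{j-1}s$. Then $\bfk_j=\bfk_{j-1}$ and $z^{(j)}=z^{(j-1)}$, so there is nothing to prove.

\noindent\textbf{Case $j\notin U$:} If $j\in L$, choose $\bfw_{j-1}=\bfw_j$ and put $\bfm=(s)$, $\zeta=c_j$. If $j\in K$, choose $\bfw_{j-1}=\bfw_js$ and put $\bfm=(s,s)$, $\zeta=(\eta_j,c_j)$. In both cases $D=D_j$ and $\xi=\xi_j$. With $\bfl=\bfl_j\bfw_j$ and $\bfr=\bfr_j$, we have $\bfk_{j-1}=\bfl\bfm\bfr$ and $\bfk_j=\bfl\bfr$. By Lemma \ref{excision}, it is enough to check (\ref{left}) and (\ref{right}) for $z=z^{(j-1)}$ and $z'=z^{(j)}$.

The two descriptions of the flags in $G/B$ give $b_s(c_j)b_{\bfr'}(z)B=p_jb_{\bfr'}(z')B$. By the definition of $p_j$, this is (\ref{right}).

For a suffix $\bfl''$ of $\bfl_j$, the two descriptions of the flags in $B_-\backslash G$ and (\ref{frames}) give $B_-b_{\bfl''}(z)m_j=B_-b_{\bfl''}(z')$. Equation (\ref{step}) reads
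$$b_{\bfw_j}(z)\,x_{-\alpha}(\xi)=m_j\,b_{\bfw_j}(z').$$
Together these prove (\ref{left}) for $\bfl'=\bfl''\bfw_j$. Finally, as $\bfl'$ runs over the suffixes of $\bfw_j$, the two sides of (\ref{left}) form galleries of the same reduced type with the same ends. So they agree.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Put $X=A_w\cap\calO$ and $Y=V^\gamma\cap X\cong D_1\times\cdots\times D_n$. By Proposition \ref{tori} with $y=w$,
$$T=\{x\in Y\mid\eta_j(x)\neq0\text{ for all }j\in K\}$$
is a cluster torus of $X$. Since $Y$ is affine, $X\setminus Y$ has pure codimension one. So the components of $X\setminus T$ are those of $X\setminus Y$ and the closures of the irreducible divisors $\{\eta_j=0\}$ of $Y$.

Let $\chi_j$ be the mutable variable that vanishes on $\{\eta_j=0\}$, and let the $\varphi_i$ be the other variables of the cluster. There are $|L|+|K|$ of them, because $\dim X=|L|+2|K|$. Their nonvanishing locus is $Y$, and $\eta_j/\chi_j$ is a unit on $Y$. With Theorem \ref{A}(2), this proves (1).

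Modulo constants, the group of units of $Y$ is freely generated by the $\varphi_i$. By Theorem \ref{A}(3), it is also freely generated by the $d_j$ with $j\in L\cup K$. By Lemma \ref{rigid}, mutation at $\chi_j$ replaces the condition $\eta_j\neq0$ by $c_j\neq0$, which is equivalent to $\xi_j\neq0$. Hence $\xi_j/\chi_j'$ is a unit on $Y$. This proves (3).

Finally, $\chi_j\chi_j'$ is a unit of $Y$ times $\xi_j\eta_j=1+d_j$. So it is a Laurent polynomial in the $\varphi_i$ alone, which proves (2). \qed

\subsection{Poisson structures}
The motivation for \cite{M} came from Poisson geometry, and the charts give a normal form in that setting. A Poisson structure is \emph{log-canonical} on a torus if $\{a,b\}/ab$ is constant for all units $a,b$.

\begin{cor}
Let $\pi$ be an algebraic Poisson structure on $A_w\cap\calO$ that is log-canonical on the positive Deodhar piece. Then $\pi$ extends to $A_w$. In each chart $V^\gamma\cap A_w$ with $\gamma^n=w$,
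$$\{\eta_j,\xi_j\}=\kappa_j(\xi_j\eta_j-1),\qquad j\in K,$$
for constants $\kappa_j$. The bracket of any other pair of coordinates is a constant multiple of their product.
\end{cor}
\begin{proof}
Suppose $\pi$ is log-canonical on a cluster torus. Let $xx'=M_++M_-$ be an exchange relation and $f$ another variable of the cluster. Then $\{x',f\}=(a_+M_++a_-M_-)f/x$ for constants $a_\pm$. Regularity forces $a_+=a_-$. So $\pi$ is log-canonical on every cluster torus.

By Proposition \ref{tori}, any two coordinates other than a pair $\xi_j,\eta_j$ are units on a common cluster torus. So are $\eta_j$ and $d_j$, and $\{\eta_j,d_j\}=\eta_j\{\eta_j,\xi_j\}$. This gives the formulas. They are polynomial and the charts cover $A_w$, so $\pi$ extends.
\end{proof}

\section{Regular functions on $\calO$ and the factorization problem}

In this section $\gamma$ is distinguished. We prove Theorem \ref{C} and compare the functions $\Psi_j$ with minors.

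\subsection{Proof of Theorem \ref{C}}
Let $R=\IC[V_{j-1}\cap\calO_{j-1}]$. It is the ring of an affine open subset of $\calO_{j-1}$, hence a localization of $\IC[z_1,\dots,z_{j-1}]$. It is also obtained from the polynomial ring $\IC[V_{j-1}]$ by inverting the primes $d_k$ with $k<j$ and $k\notin U$. So its units are constants times Laurent monomials in these $d_k$.

The preimage of $V_{j-1}$ in $\calO_j$ has coordinate ring $R[z_j]=R[c_j]$, in which $c_j$ is prime. Hence there are unique integers $e_{j,k}$ such that
\begin{equation}\label{Psi}
\Psi_j=c_j\prod_{k<j,\ k\notin U}d_k^{\,e_{j,k}}
\end{equation}
is an irreducible polynomial in $z_1,\dots,z_j$. It has degree one in $z_j$, so the $\Psi_j$ are pairwise nonassociate.

For (1), take a point of $\calO$ whose positions before step $j$ are those of $\gamma$, and assume $\epsilon_j=-1$. By Theorem \ref{A} for $Z_{j-1}$, the point lies over $V_{j-1}$ and $\rho_{j-1}=\bar v$, where $v=\gamma^{j-1}$. Its $j$-th position is that of $\bar v\,b_s(c_j)$. If $vs<v$, this position is $vs$, and $j\in K$ because $\gamma$ is distinguished. If $vs>v$, it is $vs$ when $c_j=0$ and $v$ otherwise. By (\ref{Psi}), $c_j$ vanishes at the point exactly when $\Psi_j$ does. Induction on $j$ gives (1).

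On $C^\gamma$ we have $d_k=\xi_k$ for $k\in L$ and $d_k=-1$ for $k\in K$. So (2) follows from (\ref{c}) and (\ref{Psi}).

For (3), apply Proposition \ref{tori} with $y=e$. Choose the torus $\{c_j\neq0\}$ in $D_j$ for each $j\notin J$, and any cluster torus in $X_e(\bfw)$. Their product $T$ is a cluster torus of $A_e\cap\calO$. For $j\notin J$, the irreducible polynomial $\Psi_j$ vanishes nowhere on $T$. So it is the equation of a component of $\calO\setminus T$. \qed

\subsection{Comparison with generalized minors}
Let $\lambda_j$ be the fundamental weight of $\alpha_j$. Let $\triangle_{\lambda_j}$ be the regular function on $G$ that equals $t^{\lambda_j}$ on $N_-tN$ for $t\in H$. For $j\in L$ and $i\in\{j-1,j\}$, put
$$
\triangle_{j,i}=\begin{cases}
\triangle_{\lambda_j}\big(\overline{\gamma^j}^{\,-1}\hat h_i\hat g_i\big),&\text{if }\epsilon_j=-1,\\[2pt]
\triangle_{\lambda_j}\big(\hat h_i\hat g_i\,\overline{\gamma^j}^{\,-1}\big),&\text{if }\epsilon_j=1.
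\end{cases}
$$
On $B_-\gamma^jB$ these minors are invariant under $N_-\times N$. Hence $\triangle_{j,j}$ agrees on $C^\gamma\cap\calO$ with the function $\psi_{\gamma,j}$ of \cite[\S4.2]{M}. Put $\theta_j=\triangle_{j,j}/\triangle_{j,j-1}$.

Let $\delta_{(k,j]}$ and $\gamma_{(k,j]}$ be the increasing products of the $\delta_i$, respectively the $\gamma_i$, over $k<i\leqslant j$ with $\epsilon_i=\epsilon_k$. The exponents of \cite[\S4.3]{M} are
$$
m_{j,k}=\begin{cases}
(\delta_{(k,j]}\lambda_j,\calpha_k),&\text{if }\epsilon_k=\epsilon_j,\\
(\delta_{(k,j]}(\gamma^j)^{-\epsilon_j}\lambda_j,\calpha_k),&\text{if }\epsilon_k\neq\epsilon_j.
\end{cases}
$$
The computation in \cite{M} carries over to the indices in $L$, and it can be inverted in closed form.

\begin{pro}\label{minors}
For $j\in L$, on $C^\gamma\cap\calO$,
$$
\psi_{\gamma,j}=\pm\prod_{k\in L,\ k\leqslant j}\xi_k^{-m_{j,k}},\qquad
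\xi_j=\pm\,\theta_j^{-1}\prod_{k\in L,\ k<j,\ \epsilon_k=\epsilon_j}\theta_k^{-(\gamma_{(k,j]}\alpha_j,\ \calpha_k)}.
$$
\end{pro}
\begin{proof}
Write $g_i\in\hat g_it_iN$ and $h_i\in N_-t_i'\hat h_i$ with $t_i,t_i'\in H$. If $\epsilon_i=-1$, then $p_i\in N\bar\delta_i\calpha_i(d_i)N$ and $m_i\in N_-$. Hence
\begin{equation}\label{t}
t_i=t_{i-1}^{\delta_i}\,\calpha_i(d_i),\qquad t_i'=t_{i-1}'.
\end{equation}
If $\epsilon_i=1$, the roles of $t$ and $t'$ are exchanged. On $C^\gamma$ we have $\hat h_i\hat g_i\in N_-(t_i')^{-1}\overline{\gamma^i}\,t_i^{-1}N$, and $d_i=\pm1$ for $i\notin L$.

Assume $\epsilon_j=-1$. Then $\triangle_{j,i}=(t_i')^{-\gamma^j\lambda_j}\,t_i^{-\lambda_j}$, and iterating (\ref{t}) gives the first formula. We also obtain $\theta_j=t_{j-1}^{\alpha_j}/\xi_j$. So for $\epsilon_i=-1$, (\ref{t}) reads $t_i=t_{i-1}\calpha_i(\theta_i)^{-1}$ if $i\in L$, and $t_i\in t_{i-1}^{\gamma_i}H_2$ otherwise. Iterating this and substituting in $\xi_j=\theta_j^{-1}t_{j-1}^{\alpha_j}$ gives the second formula.
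\end{proof}

For the indices in $K$, the minors of the products $\hat h_i\hat g_i$ do not suffice.

\begin{exa}\label{ex2}
Let $G=SL(2,\IC)$, let $\bfv$ be empty, $\bfu=(s,s,s)$ and $\gamma=(e,s,s)$. Then $L=\{1\}$, $U=\{2\}$ and $K=\{3\}$. With $f=z_1z_2z_3-z_1-z_3$, the construction of \S\ref{construction} gives
$$
\xi_1=\frac1{z_1},\qquad\eta_3=z_1(z_1z_2-1),\qquad\xi_3=\frac{z_3}{z_1f},\qquad d_3=\frac{z_1}{f}.
$$
Up to units, the variables $\varphi_i$ are $z_1$ and $f$, while $\chi_3=z_1z_2-1$ and $\chi_3'=\Psi_3=z_3$. The exchange relation is $\chi_3\chi_3'=z_1+f$.

On $C^\gamma\cap\calO=\{z_1z_2=1\}$ one has $\xi_3=-z_3/z_1^2$. The entries of $\hat g_1,\hat g_2,\hat g_3$ restrict there to $0$, $\pm1$, $\pm z_1^{\pm1}$ and $z_2z_3-1$. The function $\psi_{\gamma,3}$ of \cite{M} is the lower left entry of $x_{-\alpha}(z_2)\hat g_3$, and it restricts to $z_2z_3-2$. None of the nonzero functions in this list vanishes along $z_3=0$. So $\xi_3$ is not a Laurent monomial in them.
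\end{exa}

\begin{thebibliography}{99}
\bibitem{ACHLLW} J. Asplund, O. Capovilla-Searle, J. Hughes, C. Leverson, W. Li, A. Wu, \emph{Decompositions of augmentation varieties via weaves and rulings}, arXiv:2508.20226.
\bibitem{CGGLSS} R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen, J. Simental, \emph{Cluster structures on braid varieties}, J. Amer. Math. Soc. 38 (2025), arXiv:2207.11607.
\bibitem{D} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings. I}, Invent. Math. 79 (1985).
\bibitem{E} L. Escobar, \emph{Brick manifolds and toric varieties of brick polytopes}, arXiv:1404.4671.
\bibitem{FZ} S. Fomin, A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002).
\bibitem{GLS} P. Galashin, T. Lam, M. Sherman-Bennett, \emph{Braid variety cluster structures, II: general type}, arXiv:2301.07268.
\bibitem{GLSS} P. Galashin, T. Lam, M. Sherman-Bennett, D. Speyer, \emph{Braid variety cluster structures, I: 3D plabic graphs}, arXiv:2210.04778.
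\bibitem{GKSS} E. Gorsky, S. Kim, T. Scroggin, J. Simental, \emph{Splicing braid varieties}, arXiv:2505.08211.
\bibitem{GHK} M. Gross, P. Hacking, S. Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015).
\bibitem{KL} D. Kazhdan, G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).
\bibitem{LS} T. Lam, D. Speyer, \emph{Cohomology of cluster varieties II: Acyclic case}, J. Lond. Math. Soc. 108 (2023).
\bibitem{MR} B. Marsh, K. Rietsch, \emph{Parametrizations of flag varieties}, Represent. Theory 8 (2004).
\bibitem{Mi} Y. Mizuno, \emph{Mutation sequences along weaves and amalgamation of braid varieties}, arXiv:2609.05833.
\bibitem{M} V. Mouquin, \emph{Cell decompositions of double Bott--Samelson varieties}, arXiv:1310.4642.
\bibitem{SW} L. Shen, D. Weng, \emph{Cluster structures on double Bott--Samelson cells}, Forum Math. Sigma 9 (2021).
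\bibitem{WY} B. Webster, M. Yakimov, \emph{A Deodhar type stratification on the double flag variety}, Transform. Groups 12 (2007).
\end{thebibliography}

\end{document}
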